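\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{On CCZ-equivalence of functions close to the inverse function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"olsch proved that $L_1(x^{-1})+L_2(x)$ never permutes $\F_{2^n}$ when $n\geq5$ and $L_1,L_2$ are nonzero linear mappings. He deduced that the CCZ-class of the inverse function is a single EA-class. We prove a quantitative version over every finite field. Let $q=p^n\notin\{3,4,8,9,16\}$. Then every such function on $\F_q$ has at least $\gamma q/n^6$ collisions, where $\gamma>0$ is an absolute constant. This is optimal up to a factor $O(n^6)$, and the five exceptions are necessary. In particular, we settle the case of characteristic $3$, which was left open. As a consequence, if $F$ differs from the inverse function in fewer than $\gamma\sqrt q/n^3$ points, then every function CCZ-equivalent to $F$ is EA-equivalent to $F$ or $F^{-1}$, and every permutation CCZ-equivalent to $F$ is affine equivalent to $F$ or $F^{-1}$. The proof uses the distribution of Kloosterman sums and an incidence bound for subspaces, which we obtain from Dickson matrices and matroids.
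\end{abstract}

\section{Introduction}

Many S-boxes of block ciphers, including that of AES, are built from inversion in a finite field. Such functions are classified up to transformations that preserve their resistance to differential and linear attacks. Throughout, $q=p^n$ with $p$ prime. The words \emph{linear}, \emph{affine}, \emph{subspace} and \emph{dimension} refer to $\F_p$ unless another field is named. We put $0^{-1}=0$ and call $x\mapsto x^{-1}$ the \emph{inverse function} of $\F_q$.

\begin{definition}
Let $F,F'\colon\F_q\to\F_q$. They are \emph{EA-equivalent} if $F'=A_1\circ F\circ A_2+A_3$ with $A_1,A_2,A_3$ affine and $A_1,A_2$ bijective. If this holds with $A_3=0$, they are \emph{affine equivalent}. They are \emph{CCZ-equivalent}~\cite{ccz} if some affine permutation of $\F_q^2$ carries the graph of $F$ onto the graph of $F'$.
\end{definition}

The CCZ-class of $F$ always contains the EA-class of $F$ and, if $F$ is bijective, that of its compositional inverse $F^{-1}$. Budaghyan, Calderini and Villa~\cite{bcv} conjectured that in characteristic $2$ it contains nothing else when $F$ is the inverse function or an almost perfect nonlinear (APN) power function outside the Gold family. K\"olsch confirmed this for the inverse function.

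\begin{theorem}[\cite{koelsch}]\label{thm:koelsch}
Let $q=2^n$ with $n\geq5$. If $L_1,L_2$ are nonzero linear mappings of $\F_q$, then $L_1(x^{-1})+L_2(x)$ is not a permutation. Hence the CCZ-class of the inverse function is its EA-class, and the permutations in it form one affine class.
\end{theorem}

The case $L_1(x)=x$ had been treated by Li and Wang~\cite{liwang} for $p=2$, and by G\"olo\u{g}lu and McGuire~\cite{gm} for odd $p$. For $p\geq5$ the analogue of Theorem~\ref{thm:koelsch} holds because Kloosterman sums have no nontrivial zeros~\cite{krv,gm}. The case $p=3$ is posed as an open problem in~\cite{koelsch}.

These results are not stable under small changes of the function. They rest on arithmetic properties of Kloosterman sums, such as congruences modulo $16$, which are lost when a single value of the inverse function is altered. Yet several families of differentially $4$-uniform permutations are constructed by altering it on a small set~\cite{lwy} or on a subfield~\cite{zhs}. To treat such functions, we ask how far $L_1(x^{-1})+L_2(x)$ is from being a permutation.

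\begin{definition}
A \emph{collision} of $P\colon\F_q\to\F_q$ is an ordered pair $(x,y)$ with $x\neq y$ and $P(x)=P(y)$. We write $C(P)$ for the number of collisions.
\end{definition}

Let $P(x)=L_1(x^{-1})+L_2(x)$ with $L_1,L_2\neq0$. Theorem~\ref{thm:koelsch} says that $C(P)>0$ for $q=2^n\geq32$. In this paper we show that
\[
C(P)\geq\gamma\,\frac{q}{n^6}\qquad\text{for all } q\notin\{3,4,8,9,16\},
\]
with an absolute constant $\gamma>0$ (Theorem~\ref{thm:coll}). Each of the five excluded fields has a permutation of this form (Theorem~\ref{thm:exact}). Moreover, $C(P)<4q$ whenever the images of $L_1$ and $L_2$ span $\F_q$, so for all these pairs we obtain $C(P)=q^{1-o(1)}$.

It follows that the description of the CCZ-class survives $q^{1/2-o(1)}$ arbitrary changes to the inverse function (Theorem~\ref{thm:main}). For large $q$, this covers every modification on a subfield of index at least $3$. The link to CCZ-equivalence is the following criterion of G\"olo\u{g}lu, K\"olsch, Kyureghyan and Perrin. They state it for $p=2$, so we include the proof.

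\begin{proposition}[\cite{gkkp}]\label{prop:start}
Let $F\colon\F_q\to\F_q$, and suppose that $L_1(F(x))+L_2(x)$ is not a permutation for any nonzero linear $L_1,L_2$. If $F'$ is CCZ-equivalent to $F$, then $F'$ is EA-equivalent to $F$, or $F$ is bijective and $F'$ is EA-equivalent to $F^{-1}$. If $F'$ is a permutation, the same holds with affine equivalence.
\end{proposition}
\begin{proof}
There are constants $u,u'$ and a linear permutation $(x,y)\mapsto(L_1(y)+L_2(x),L_3(y)+L_4(x))$ of $\F_q^2$ such that $L_1\circ F+L_2$ is bijective and
\[
F'\bigl(L_1(F(x))+L_2(x)+u\bigr)=L_3(F(x))+L_4(x)+u'.
\]
By assumption, $L_1=0$ or $L_2=0$. If $L_1=0$, then $L_2$ and $L_3$ are bijective, so $F'$ is EA-equivalent to $F$. If $F'$ is also a permutation, then so is $L_3\circ F+L_4$, and $L_4=0$. If $L_2=0$, then $L_1$, $L_4$ and $F$ are bijective, and substituting $x=F^{-1}(y)$ shows that $F'$ is EA-equivalent to $F^{-1}$. If $F'$ is also a permutation, then $L_3=0$.
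\end{proof}

\section{Collisions of functions of the form $L_1(x^{-1})+L_2(x)$}

\subsection{Notation and tools}

For a finite field $\F_s$ we write $\psi_s$ for its canonical additive character. For odd $s$ we write $\chi_s$ for its quadratic character, with $\chi_s(0)=0$. We omit the index when $s=q$. The absolute trace of $\F_q$ is $\Tr$. The Kloosterman sum of $t\in\F_q$ is the real number
\[
K(t)=\sum_{x\in\F_q}\psi(x^{-1}+tx).
\]
Note that $K(0)=0$.

A \emph{line} is a one-dimensional $\F_q$-subspace of $\F_q^2$. The \emph{axes} are the lines $\F_q\times\{0\}$ and $\{0\}\times\F_q$. We use the quadratic form $Q(a,b)=ab$ and its polar form $\langle(a,b),(a',b')\rangle=ab'+a'b$. For a subspace $U\subseteq\F_q^2$, let
\[
U^\perp=\{w\in\F_q^2:\Tr\langle w,u\rangle=0\text{ for all }u\in U\}.
\]
If $\ell=\F_q(a,b)$ is a line, then $\ell^\perp=\F_q(a,-b)$.

Fix nonzero linear mappings $L_1,L_2$ of $\F_q$, and put
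\[
\Lambda(a,b)=L_2(a)+L_1(b),\qquad P(x)=\Lambda(x,x^{-1}).
\]
If $\Lambda$ is not surjective, then $P$ takes at most $q/2$ values, and the Cauchy--Schwarz inequality gives $C(P)\geq q$. This case is therefore trivial in Theorems~\ref{thm:exact} and~\ref{thm:coll}, and \emph{we assume from now on that $\Lambda$ is surjective}. Put
\[
V=\ker\Lambda,\qquad W=V^\perp.
\]
Both subspaces have $q$ elements. Since $L_1,L_2\neq0$, neither of them is an axis. The next identity is a counting version of the permutation criterion in~\cite{gkkp}.

\begin{lemma}\label{lem:parseval}
We have $C(P)=\frac1q\sum_{w\in W}K(Q(w))^2$.
\end{lemma}
\begin{proof}
Composing the additive characters of $\F_q$ with $\Lambda$ gives exactly the characters $z\mapsto\psi(\langle w,z\rangle)$ with $w\in W$. By orthogonality,
\[
q+C(P)=\frac1q\sum_{(a,b)\in W}\Bigl|\sum_{x\in\F_q}\psi(ax^{-1}+bx)\Bigr|^2.
\]
The inner sum equals $q$ for $(a,b)=(0,0)$, and $K(ab)$ otherwise.
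\end{proof}

We can also count collisions on the side of $V$. Put $\varepsilon(0)=0$, and for $t\neq0$ put
\[
\varepsilon(t)=\begin{cases}\psi(1/t),&p=2,\\ \chi(t(t-4)),&p\text{ odd}.\end{cases}
\]

\begin{lemma}\label{lem:diff}
We have $\frac q4+\sum_{z\in V}\varepsilon(Q(z))\leq C(P)<4q$.
\end{lemma}
\begin{proof}
A pair $(x,y)$ is a collision if and only if $(a,b)=(x-y,x^{-1}-y^{-1})$ lies in $V$ and $a\neq0$. For given $(a,b)$ with $a\neq0$, the solutions with $x,y\neq0$ correspond to the roots of $bx^2-abx+a$. There are at most two other solutions, which proves the upper bound.

If $ab\neq0$, this quadratic polynomial has exactly $1+\varepsilon(ab)$ roots in $\F_q$. It remains to count the $z\in V$ with $Q(z)\neq0$. The axes meet $V$ in subgroups of indices $i,j\geq2$, whose intersection has index at most $ij$. So at least $q(1-1/i)(1-1/j)\geq q/4$ elements of $V$ lie on neither axis.
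\end{proof}

We need the following published results. The first is Niederreiter's quantitative form of the equidistribution theorem of Katz.

\begin{theorem}[\cite{katz,nied}]\label{thm:st}
For $t\in\F_q^*$ write $K(t)-1=2\sqrt q\cos\vartheta_t$ with $\vartheta_t\in[0,\pi]$. For every interval $J\subseteq[0,\pi]$, the proportion of $t\in\F_q^*$ with $\vartheta_t\in J$ is $\frac2\pi\int_J\sin^2\vartheta\,d\vartheta+O(q^{-1/4})$. The implied constant is absolute.
\end{theorem}

In particular, there is an absolute constant $c_1$ such that for all $\eta>0$,
\begin{equation}\label{eq:small}
\bigl|\{t\in\F_q:|K(t)|\leq\eta\sqrt q\}\bigr|\leq c_1(\eta+q^{-1/4})\,q.
\end{equation}

\begin{theorem}[Weil bounds, see~\cite{schmidt,mm}]\label{thm:weil}
(a) Let $s$ be odd, and let $H\in\F_s[T]$ be monic and not a square. Then $|\sum_{\lambda\in\F_s}\chi_s(H(\lambda))\psi_s(\mu\lambda)|\leq\deg(H)\sqrt s$ for all $\mu\in\F_s$.

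(b) Let $R\in\F_s(T)$ have exactly $m\geq1$ poles in $\overline{\F}_s\cup\{\infty\}$, all simple. Then $|\sum_\lambda\psi_s(R(\lambda))|\leq(2m-2)\sqrt s+1$, where $\lambda$ runs over the elements of $\F_s$ that are not poles.
\end{theorem}

\begin{theorem}[Carlitz~\cite{carlitz}]\label{thm:carlitz}
Let $q$ be odd, and let $f$ be a permutation of $\F_q$ that fixes $0$ and $1$. If $\chi(f(x)-f(y))=\chi(x-y)$ for all $x,y$, then $f(x)=x^{p^j}$ for some $0\leq j<n$.
\end{theorem}

\begin{theorem}[{see~\cite[Ch.~11]{oxley}}]\label{thm:matroid}
Let $E$ be a finite set.

(a) Let $f\colon2^E\to\Z$ be nondecreasing and submodular. The sets $X\subseteq E$ such that $|Y|\leq f(Y)$ for all nonempty $Y\subseteq X$ are the independent sets of a matroid.

(b) Let $r_1,r_2$ be the rank functions of two matroids on $E$, and let $X\subseteq E$. If $|Y|\leq r_1(Y)+r_2(Y)$ for all $Y\subseteq X$, then $X$ is the union of an independent set of the first matroid and an independent set of the second.
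\end{theorem}

Finally, we recall some facts on linearized polynomials~\cite{LN}. For $\beta_1,\dots,\beta_n$ in a field of characteristic $p$, the Moore determinant satisfies
\begin{equation}\label{eq:moore}
\det\bigl(\beta_j^{p^{i-1}}\bigr)_{1\leq i,j\leq n}=\prod_{c}(c_1\beta_1+\dots+c_n\beta_n),
\end{equation}
where $c$ runs over the vectors in $\F_p^n$ whose last nonzero entry is $1$. Let $\Z_n=\Z/n\Z$, and put $\vec x=(x^{p^i})_{i\in\Z_n}$ for $x\in\F_q$. By~\eqref{eq:moore}, the mapping $x\mapsto\vec x$ sends an $\F_p$-basis of $\F_q$ to an $\F_q$-basis of $\F_q^n$. The \emph{Dickson matrix} of $L(x)=\sum_ic_ix^{p^i}$ is $M=(c_{j-i}^{p^i})_{i,j\in\Z_n}$. It satisfies $M\vec x=\overrightarrow{L(x)}$, so its rank over $\F_q$ is the rank of $L$.

\subsection{The fields with a permutation of the form $L_1(x^{-1})+L_2(x)$}

We first decide when $C(P)=0$ is possible. The statements of the next lemma are known~\cite{krv,gl,lisonek}, but they have a short direct proof.

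\begin{lemma}\label{lem:zeros}
Let $p$ be odd, $t\neq0$ and $K(t)=0$. Then $p=3$, and $t=r^2$ for some $r\in\F_q$ with $\Tr(r)\neq0$. If $n\geq2$, then also $\Tr(t)=0$.
\end{lemma}
\begin{proof}
Since $K(t)=0$, the function $h(x)=\Tr(x^{-1}+tx)$ takes every value in $\F_p$ exactly $q/p$ times. The involution $x\mapsto(tx)^{-1}$ preserves $h$. As $q/p$ is odd, it has a fixed point in every fibre of $h$. Its fixed points are $0$ and, if $t=r^2$ is a square, $\pm1/r$. Hence $t=r^2$ and $\{0,\pm2\Tr(r)\}=\F_p$, which gives the first claim.

Let $n\geq2$. Then $3$ divides $q/3$, so $\sum_{x\neq0}h(x)^2=0$ in $\F_3$. On expanding $h(x)^2$, we get the exponents $\pm3^i\pm3^j$ with $0\leq i,j<n$. Their absolute values are less than $q-1$, so only the constant term $2\Tr(t)$ contributes to the sum. Thus $\Tr(t)=0$.
\end{proof}

Carlitz's theorem was applied to $x^{-1}+L(x)$ in~\cite{gm}. We reduce the general problem to it by a lacunary polynomial argument in the style of R\'edei.

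\begin{theorem}\label{thm:exact}
A permutation of $\F_q$ of the form $L_1(x^{-1})+L_2(x)$ with nonzero linear $L_1,L_2$ exists if and only if $q\in\{3,4,8,9,16\}$.
\end{theorem}
\begin{proof}
For $q=3$ take $x^{-1}+x=2x$. For $q=4$ take $\omega(x^{-1})^2+x=(\omega+1)x$ with $\omega\notin\F_2$. For $q=8$ and $q=16$ see~\cite{liwang,koelsch}. For $q=9$ take $x^{-1}+ix^3$ with $i^2=-1$. This function equals $(1+i)x^{-1}$ on the squares and $(1-i)x^{-1}$ on the nonsquares. It is bijective because $(1+i)/(1-i)=i$ is a square.

Now suppose that $P$ is a permutation and that $q$ is not in the list. For $q=2$ we have $P=0$, and the other even $q$ are excluded by Theorem~\ref{thm:koelsch}. So $p$ is odd. By Lemma~\ref{lem:parseval}, $K(ab)=0$ for all $(a,b)\in W$. Since $W$ is not the union of two proper subgroups, it has an element with $ab\neq0$. Lemma~\ref{lem:zeros} gives $p=3$, and therefore $n\geq3$.

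Let $S$ be the set of $m\neq0$ for which $W$ contains a vector $(a,ma)$ with $a\neq0$. By Lemma~\ref{lem:zeros}, each $m\in S$ is a square $r^2$, and $\Tr(ra)\neq0$ for every such vector. Hence
\begin{equation}\label{eq:weightone}
\dim\bigl(W\cap\F_q(1,m)\bigr)=1\qquad\text{for all }m\in S.
\end{equation}
Let $\alpha$ and $\beta$ be the dimensions of the intersections of $W$ with $\F_q\times\{0\}$ and $\{0\}\times\F_q$. Then $\alpha,\beta\leq n-1$ and $\alpha+\beta\leq n$. By~\eqref{eq:weightone}, $|S|=(q-3^\alpha-3^\beta+1)/2$. So the number of nonzero squares outside $S$ is
\[
e=(3^\alpha+3^\beta-2)/2.
\]
Put $g=(3^{n-1}-1)/2$. We distinguish three cases.

\emph{Case 1: $e>g$.} Then $3^\alpha+3^\beta>3^{n-1}+1$, which forces $\{\alpha,\beta\}=\{1,n-1\}$. Thus $W$ is the direct sum of its intersections with the axes, and $U=Q(W)$ is a subspace of $\F_q$ of dimension $n-1$. It consists of squares, so $U\cap\nu U=\{0\}$ for a nonsquare $\nu$. This gives $2(n-1)\leq n$, a contradiction.

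\emph{Case 2: $1\leq e\leq g$.} Choose a basis $(a_j,b_j)$ of $W$, and let $\Delta(T)$ be the Moore determinant of the $n$ polynomials $a_jT-b_j$. By~\eqref{eq:moore} and~\eqref{eq:weightone},
\[
\Delta=\kappa\,T^u\prod_{m\in S}(T-m),\qquad\text{where }\kappa\neq0\text{ and }u=(3^\alpha-1)/2\leq g.
\]
Let $G$ be the product of $T-m$ over the $e$ nonzero squares $m\notin S$. Then
\begin{equation}\label{eq:lacunary}
G\Delta=\kappa\,T^u\bigl(T^{(q-1)/2}-1\bigr).
\end{equation}
Since the determinant is linear in each row, every exponent in $\Delta$ is a sum of distinct powers $3^i$ with $i<n$. So $\Delta=\Delta_0+T^{q/3}\Delta_1$ with $\deg\Delta_0\leq g$. We have $\deg(G\Delta_0)\leq2g<q/3$. Comparing the terms of degree less than $q/3$ in~\eqref{eq:lacunary} gives $G\Delta_0=-\kappa T^u$. This is impossible, because $G$ has a nonzero root.

\emph{Case 3: $e=0$.} Then $W=\{(x,L(x)):x\in\F_q\}$ for a linear permutation $L$, and $L(x)/x$ is a square for all $x\neq0$. Theorem~\ref{thm:carlitz}, applied to $L/L(1)$, gives $L(x)=cx^{3^j}$ with $c\neq0$ and $0\leq j<n$. By Lemma~\ref{lem:zeros}, $\Tr(cx^{3^j+1})=0$ for all $x$. Polarizing, we get
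\[
0=\Tr\bigl(cx^{3^j}y+cxy^{3^j}\bigr)=\Tr\bigl(x^{3^j}(cy+c^{3^j}y^{3^{2j}})\bigr)
\]
for all $x,y$. So $cy+c^{3^j}y^{3^{2j}}$ vanishes on $\F_q$, which implies $j\in\{0,n/2\}$. But then $W\cap\F_q(1,c)$ has dimension at least $n/2>1$, contradicting~\eqref{eq:weightone}.
\end{proof}

\subsection{The proof of the lower bound on the number of collisions}

Knowing only that $K\circ Q$ is often nonzero on $W$ gives a bounded number of collisions in Lemma~\ref{lem:parseval}. We need it to be of size about $\sqrt q$. The following parameter measures how much of a subfield is contained in $V$:
\[
\theta(V)=\max_{s,v}\frac{|V\cap\F_sv|^2}{s}.
\]
Here $\F_s$ runs over all subfields of $\F_q$, including $\F_p$ and $\F_q$, and $v$ over the nonzero vectors of $\F_q^2$. Taking $s=p$ shows that $\theta(V)\geq p$. The proof has three steps.
\begin{itemize}
\item We bound, in terms of $\theta(V)$, the number of lines that meet $V$ in a large subspace.
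\item If $\theta(V)$ is small, we deduce that the values of $Q$ on $W$ are too spread out to lie mostly in the set where $K$ is small.
\item If $\theta(V)$ is large, we estimate the sum in Lemma~\ref{lem:diff} by the Weil bounds over a subfield.
\end{itemize}

The first step is the main one. For a nonzero subspace $A\subseteq\F_q$ and $Y\subseteq\Z_n$, let $r_A(Y)$ be the $\F_q$-dimension of the span of the functions $A\to\F_q$, $x\mapsto x^{p^i}$, with $i\in Y$. This is the rank function of a matroid on $\Z_n$ without loops. Raising linear relations to the $p$-th power shows that it is invariant under the shift $Y\mapsto Y+1$.

Let $\delta\mid n$ and $s=p^\delta$. The functions $x^{s^j}$ span the space of all $\F_s$-linear mappings of $\F_q$. Therefore
\begin{equation}\label{eq:rank}
r_A(\delta\Z_n)=\dim_{\F_s}(\F_sA),
\end{equation}
where $\F_sA$ is the $\F_s$-span of $A$. In particular $r_A(\Z_n)=\dim A$.

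The next lemma is a matroid counterpart of the linear Kneser theorem of Hou, Leung and Xiang~\cite{hlx}. The matroid in its proof also appears in Bernstein's work on Hadamard products of linear spaces~\cite{bernstein}.

\begin{lemma}\label{lem:kneser}
Let $A,B\subseteq\F_q$ be nonzero subspaces, and put $f=r_A+r_B-1$. There is a divisor $\delta$ of $n$ such that $D=\delta f(\delta\Z_n)$ satisfies $1\leq D\leq n$, and $|Y|\leq f(Y)$ for all nonempty $Y\subseteq\{n-D,\dots,n-1\}$.
\end{lemma}
\begin{proof}
Consider the matroid that $f$ defines by Theorem~\ref{thm:matroid}(a). It is shift-invariant and has no loops. Let $D\leq n$ be maximal such that $X=\{n-D,\dots,n-1\}$ is independent. If $D<n$, then by shifting, every element lies in the closure of the $D$ elements that follow it. Hence $X$ is a basis. It remains to find $\delta$.

For nonempty $U\subseteq\Z_n$ we have $|U\cap X|\leq f(U)$. Call a nonempty set \emph{tight} if equality holds. If $U$ and $U'$ are tight and intersect, then
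\[
f(U\cup U')+f(U\cap U')\leq f(U)+f(U')=|(U\cup U')\cap X|+|U\cap U'\cap X|,
\]
so $U\cup U'$ is tight. Every element $j$ lies in a tight set. Indeed, if $j\in X$, then $\{j\}$ is tight. Otherwise, the circuit $U\subseteq X\cup\{j\}$ satisfies $f(U)\leq|U|-1=|U\cap X|$. So the maximal tight sets form a partition $\Pi$ of $\Z_n$.

For any partition of $\Z_n$, the sum of $f$ over its parts is at least $|X|=D$, with equality exactly when all parts are tight. Thus $\Pi$ is the unique coarsest partition that minimizes this sum. This description does not involve $X$, so $\Pi$ is shift-invariant. Its parts are therefore the $\delta$ cosets of a subgroup $\delta\Z_n$, and $D=\delta f(\delta\Z_n)$.
\end{proof}

We can now complete the first step. In the language of finite geometry, we bound the number of points of weight $k$ in a linear set. The trivial bound is $(q-1)/(p^k-1)$. The argument is related to the lower bound of De Beule and Van de Voorde~\cite{dbvdv} on the size of a linear set, and to Csajb\'ok's use of minors of Dickson matrices~\cite{csajbok}.

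\begin{theorem}\label{thm:lines}
Let $V\subseteq\F_q^2$ be any subspace with $q$ elements, and let $k\geq1$. The number $N_k$ of lines $\ell$ with $\dim(V\cap\ell)=k$ satisfies
\[
N_k\leq2\,\theta(V)\,q\,p^{-2k}.
\]
\end{theorem}
\begin{proof}
Assume $N_k>0$. There are $q+1$ lines, so one of them meets $V$ trivially. Neither $N_k$ nor $\theta(V)$ changes under an $\F_q$-linear change of coordinates. We may thus assume that $V=\{(x,L(x)):x\in\F_q\}$, where $L$ is linear and $A=\ker L$ has dimension $k$. The subspace
\[
B=\{b\in\F_q:\Tr(bL(x))=0\text{ for all }x\}
\]
has dimension $k$ as well. Let $M$ be the Dickson matrix of $L$, which has rank $n-k$. Its right kernel is spanned by the vectors $\vec a$ with $a\in A$. Since $\vec b^{\,\top}M\vec x=\Tr(bL(x))$, its left kernel is spanned by the vectors $\vec b$ with $b\in B$.

The Dickson matrix of $L(x)-mx$ is $M-\diag(\vec m)$. So $N_k$ is the number of $m\in\F_q$ for which this matrix has rank $n-k$. We will find a minor of size $n-k+1$ that is a nonzero polynomial in $m$ of small degree.

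Take $\delta$ and $D$ from Lemma~\ref{lem:kneser}. Put $d=n-D$ and $X'=\{d+1,\dots,n-1\}$. For all $Y\subseteq X'$ the lemma gives
\[
|Y|\leq\bigl(r_A(Y\cup\{d\})-1\bigr)+\bigl(r_B(Y\cup\{d\})-1\bigr).
\]
The two summands are the rank functions of the matroids obtained by contracting $d$. Apply Theorem~\ref{thm:matroid}(b) to them, and extend the two independent sets to bases. This gives sets $I,J\subseteq\Z_n\setminus\{d\}$ of size $k-1$ with
\[
X'\subseteq I\cup J,\qquad r_A(I\cup\{d\})=r_B(J\cup\{d\})=k.
\]
Delete the columns in $I$ and the rows in $J$ from $M-\diag(T_0,\dots,T_{n-1})$, and let $\Phi$ be the determinant of the remaining matrix. It has degree at most one in each variable. Since $X'\subseteq I\cup J$, it involves only $T_0,\dots,T_d$.

We claim that $\Phi\neq0$. Up to sign, the coefficient of the monomial $T_d$ is the minor of $M$ obtained by deleting the columns in $I\cup\{d\}$ and the rows in $J\cup\{d\}$. As $r_A(I\cup\{d\})=k$, no nonzero vector of the right kernel vanishes on $I\cup\{d\}$. So the other $n-k$ columns of $M$ are independent. In the same way, the $n-k$ rows outside $J\cup\{d\}$ are independent. In a matrix of rank $n-k$, such rows and columns intersect in a nonsingular submatrix. This proves the claim. (If $k=n$, the minor is empty and equals $1$.)

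Sums of distinct powers of $p$ are pairwise distinct, so $\Phi(T,T^p,\dots,T^{p^d})$ is a nonzero polynomial. Its degree is at most $1+p+\dots+p^d<2p^d$, and every $m$ counted by $N_k$ is a root. Hence
\[
N_k\leq2qp^{-D}.
\]

It remains to show that $p^{2k-D}\leq\theta(V)$. Put $s=p^\delta$, $\alpha=\dim_{\F_s}(\F_sA)$ and $\beta=\dim_{\F_s}(\F_sB)$. Then $\delta\alpha,\delta\beta\geq k$, and $D=\delta(\alpha+\beta-1)$ by~\eqref{eq:rank}. If $\alpha\neq\beta$, then $D\geq2\delta\min(\alpha,\beta)\geq2k$ and we are done. If $\alpha=\beta$, choose a nonzero $a\in A$. Both $A$ and $\F_sa$ lie in $\F_sA$, so $\dim(A\cap\F_sa)\geq k+\delta-\delta\alpha$. With $v=(a,0)$ we get
\[
\theta(V)\geq p^{2(k+\delta-\delta\alpha)-\delta}=p^{2k-D}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:lines} is sharp up to the constant. For odd primes $n$, the constructions in~\cite{jvdv} give subspaces with $\theta(V)=p$ and $N_k=p^{n-2k+1}-p^{n-2k-1}$ for $1\leq k<(n-1)/2$. The bound has the shape of the Szemer\'edi--Trotter theorem. The recent versions of that theorem in positive characteristic~\cite{lewko,miaoxie} require $p$ to be large, and we do not use them.
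\end{remark}

We return to $V=\ker\Lambda$ and $W=V^\perp$ for the second step.

\begin{proposition}\label{prop:small}
There are absolute constants $c_2>0$ and $q_0$ with the following property. If $q\geq q_0$ and $\theta(V)\leq(56n)^2$, then $C(P)\geq c_2q/n^6$.
\end{proposition}
\begin{proof}
For a line $\ell$ put $e_\ell=|W\cap\ell|-1$, so that $\sum_\ell e_\ell=q-1$. From $(W\cap\ell)^\perp=V+\ell^\perp$ we get $|W\cap\ell|=|V\cap\ell^\perp|$. By Theorem~\ref{thm:lines},
\[
\sum_\ell e_\ell^2\leq\sum_{k=1}^nN_kp^{2k}\leq2n\theta(V)q.
\]
Let $\mathcal E$ be the number of pairs $(w,h)\in W^2$ with $Q(w+h)=Q(w)$, that is, with $\langle w,h\rangle=-Q(h)$. If $h\neq0$ spans the line $\ell$, then the solutions $w$ lie in one coset of $\ell^\perp$. So at most $e_{\ell^\perp}+1$ of them are in $W$. By the Cauchy--Schwarz inequality,
\[
\mathcal E\leq q+\sum_\ell e_\ell(e_{\ell^\perp}+1)\leq2q+\sum_\ell e_\ell^2\leq3n\theta(V)q<10^4n^3q.
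\]
Put $\eta=(8\cdot10^4c_1n^3)^{-1}$ and $Z=\{t:|K(t)|\leq\eta\sqrt q\}$. Since $n\leq\log_2q$, we can choose $q_0$ such that $q^{-1/4}\leq\eta$ for all $q\geq q_0$. Then $|Z|\leq2c_1\eta q$ by~\eqref{eq:small}. Using the Cauchy--Schwarz inequality again,
\[
|\{w\in W:Q(w)\in Z\}|\leq\sqrt{|Z|\,\mathcal E}\leq q/2.
\]
So $K(Q(w))^2>\eta^2q$ for at least $q/2$ elements $w\in W$. Lemma~\ref{lem:parseval} gives $C(P)\geq\eta^2q/2$.
\end{proof}

The third step deals with the remaining subspaces.

\begin{proposition}\label{prop:large}
If $\theta(V)\geq(56n)^2$, then $C(P)\geq q/8$.
\end{proposition}
\begin{proof}
Choose $s$ and $v$ that attain $\theta(V)$. The subspace $A=\{\lambda\in\F_s:\lambda v\in V\}$ has at least $56n\sqrt s$ elements. We claim that for every $z\in V$,
\begin{equation}\label{eq:coset}
\sum_{\lambda\in A}\varepsilon(Q(z+\lambda v))\geq-7n\sqrt s.
\end{equation}
Summing~\eqref{eq:coset} over the $q/|A|$ cosets of $Av$ in $V$ gives $\sum_{z\in V}\varepsilon(Q(z))\geq-q/8$. The proposition then follows from Lemma~\ref{lem:diff}.

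The polynomial $g(T)=Q(z+Tv)=(z_1+v_1T)(z_2+v_2T)$ is zero or nonconstant, because $v\neq0$. If it is zero, then~\eqref{eq:coset} is clear. Otherwise, we show that either $\varepsilon(g(\lambda))\geq0$ for all $\lambda\in\F_s$, or
\begin{equation}\label{eq:complete}
\Bigl|\sum_{\lambda\in\F_s}\varepsilon(g(\lambda))\psi_s(\mu\lambda)\Bigr|\leq7n\sqrt s\qquad\text{for all }\mu\in\F_s.
\end{equation}
Both alternatives imply~\eqref{eq:coset}, since the indicator function of $A$ is the average of the additive characters of $\F_s$ that are trivial on $A$. Write $q=s^r$, so that $r\leq n$. For $h\in\F_q[T]$, let $h^{(j)}$ be obtained by raising the coefficients of $h$ to the power $s^j$.

Let $p$ be odd. Then $g(g-4)=u^2h$, where $u$ is the leading coefficient of $g$ and $h$ is monic. The polynomial $H=\prod_{j=0}^{r-1}h^{(j)}$ is monic, lies in $\F_s[T]$, and has degree at most $4n$. Since $\chi$ is the composition of $\chi_s$ with the norm, $\varepsilon(g(\lambda))=\chi_s(H(\lambda))$ for all $\lambda\in\F_s$. If $H$ is a square, these values are nonnegative. If not, Theorem~\ref{thm:weil}(a) gives~\eqref{eq:complete}.

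Let $p=2$. If $g$ has a double root, it is the square of a polynomial of degree one over $\F_q$. As $\varepsilon(t^2)=\varepsilon(t)$, we may replace $g$ by that polynomial. So assume that $g$ has only simple roots. Then $R=\sum_{j=0}^{r-1}1/g^{(j)}$ lies in $\F_s(T)$, vanishes at $\infty$, and has at most $2n$ poles, all simple. For $\lambda\in\F_s$ with $g(\lambda)\neq0$ we have $\varepsilon(g(\lambda))=\psi_s(R(\lambda))$. If $R=0$, all values $\varepsilon(g(\lambda))$ are nonnegative. If not, $R+\mu T$ has between $1$ and $2n+1$ poles, all simple. Allowing for the at most two roots of $g$, Theorem~\ref{thm:weil}(b) bounds the sum in~\eqref{eq:complete} by $4n\sqrt s+3\leq7n\sqrt s$.
\end{proof}

\begin{theorem}\label{thm:coll}
There is an absolute constant $\gamma>0$ with the following property. Let $q=p^n\notin\{3,4,8,9,16\}$, and let $P(x)=L_1(x^{-1})+L_2(x)$ with nonzero linear mappings $L_1,L_2$ of $\F_q$. Then
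\[
C(P)\geq\gamma\,\frac q{n^6}\qquad\text{and}\qquad|\F_q\setminus P(\F_q)|\geq\gamma\,\frac{\sqrt q}{n^3}.
\]
\end{theorem}
\begin{proof}
For $q\geq q_0$, the first bound follows from Propositions~\ref{prop:small} and~\ref{prop:large}. For the finitely many smaller $q$ we have $C(P)\geq1$ by Theorem~\ref{thm:exact}, so the bound holds if $\gamma$ is small enough.

Suppose that $P$ misses exactly $\nu$ values. Let $m_y$ be the number of preimages of $y\in P(\F_q)$. Then $\sum_y(m_y-1)=\nu$, and so
\[
C(P)=\sum_ym_y(m_y-1)\leq(\nu+1)\nu\leq2\nu^2.
\]
The second bound now follows from the first, provided that $\gamma\leq1/2$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:diff}, the first bound is optimal up to a factor $O(n^6)$. If $p\geq(56n)^2$, then Proposition~\ref{prop:large} always applies and gives $C(P)\geq q/8$. Theorem~\ref{thm:koelsch} enters the proof only for $q<q_0$, so for large $n$ we also obtain a new proof of it.
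\end{remark}

Our result on CCZ-equivalence follows, with the same constant $\gamma$.

\begin{theorem}[Main result]\label{thm:main}
Let $q=p^n\notin\{3,4,8,9,16\}$, and let $F\colon\F_q\to\F_q$ differ from the inverse function in fewer than $\gamma\sqrt q/n^3$ points. Then the CCZ-class of $F$ consists of the EA-class of $F$ and, if $F$ is bijective, the EA-class of $F^{-1}$. Every permutation in it is affine equivalent to $F$ or to $F^{-1}$.

In particular, over each of these fields, the CCZ-class of the inverse function is its EA-class, and the permutations in it form one affine class.
\end{theorem}
\begin{proof}
Let $L_1,L_2$ be nonzero and linear. By Theorem~\ref{thm:coll}, $L_1(x^{-1})+L_2(x)$ misses at least $\gamma\sqrt q/n^3$ values. The function $L_1(F(x))+L_2(x)$ differs from it in fewer points than that, so it is not surjective. Now apply Proposition~\ref{prop:start}. The last statement holds because the inverse function is its own compositional inverse.
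\end{proof}

\section{Conclusion and open problems}

We determined the fields over which $L_1(x^{-1})+L_2(x)$ can be a permutation with $L_1,L_2\neq0$. Over all other fields we showed that it has at least $q^{1-o(1)}$ collisions. This gives the CCZ-class of every function within distance $q^{1/2-o(1)}$ of the inverse function.

We could not remove the factor $n^6$, which comes from the summation over $k$ in Proposition~\ref{prop:small} and from the degrees in Proposition~\ref{prop:large}. We also do not expect the bound on the number of missed values to be optimal. It is natural to ask whether a positive proportion of $\F_q$ is always missed, which would extend Theorem~\ref{thm:main} to a positive proportion of changes. For this, one would have to rule out that almost all collisions come from a few very large fibres.

We have not addressed the conjecture of~\cite{bcv} for the other APN power functions. Our proof uses that few Walsh coefficients of the inverse function are small. For an almost bent function, half of them vanish, so these functions require a different idea.

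\end{document}
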